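# How much exploration do oblivious sellers need? A nearly sharp threshold for convergence to Nash prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oblivious seller fits demand by least squares, ignores rivals' prices, and perturbs its price with standard deviation $\nu$. Let $g$ measure the strength of cross-price effects. Wu and Zeevi proved that such sellers converge to the Nash equilibrium under a condition that requires $\nu\gtrsim\sqrt g$. We prove that $\nu\gtrsim g$ suffices, for any number of sellers and any mix of oblivious and informed sellers. In all-oblivious markets we also find the exact asymptotic learning regret, $c^*\log T$. The new condition is optimal up to a logarithmic factor: for small $g$ and every $\nu\le g/\log^4(1/g)$, there is a market whose prices, with positive probability, oscillate forever between the Nash and collusive levels. Such collusive cycles cannot occur with two sellers.

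## 1. Model and known results

We use the model of Wu and Zeevi [1]. Seller $i\in\{1,\dots,N\}$ faces demand
$$d_{n,i}=\alpha_i-b_ip_{n,i}+\sum_j\gamma_{ij}p_{n,j}+\varepsilon_{n,i}.$$
Here $\alpha_i,b_i>0$, $\gamma_{ii}=0$, $\gamma_{ij}>0$ for $j\ne i$, and $g_i:=\sum_j\gamma_{ij}/b_i<1$. Let $p^*$ be the Nash price vector, and put $B_{ij}=\gamma_{ij}/(2b_i)$.

Posted prices are $p_n=P_n+z_n$, where $P_n$ is the greedy price and $z_n$ is exploration. We assume $|z_{n,i}|\le\bar z_i$ and $P_{n,i}\pm\bar z_i\in[l,u]\subset(0,\infty)$. All $z_{n,i}$ and $\varepsilon_{n,i}$ are independent and centered. The $\varepsilon_{n,i}$ are i.i.d. and bounded, with variance $\sigma^2$.

* An **oblivious** seller regresses its demand on $(1,p_i)$, projects the estimate onto a set $\Theta_i$, and applies $\phi(\theta)=-\theta_1/(2\theta_2)$. Its exploration variance is a constant $\nu_i^2>0$. Its target parameter is $\theta_i^*=(2b_ip_i^*,-b_i)$.
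* An **informed** seller regresses on $(1,p)$, projects onto $\Theta_i$, and best-responds to its rivals' running mean prices. Its exploration variance is $c_in^{-\eta_i}$, with $0<\eta_i<1$. Its target $\theta_i^*$ is the true parameter. Write $\eta=\max_i\eta_i$.

Each $\Theta_i$ is compact and convex, contains $\theta_i^*$ in its interior, and has negative own-price slopes. Finitely many initial prices make the regressions well defined; in these periods we set $z_n=0$. With $x_n=P_n-p^*$, the learning regret is
$$\mathrm{RegLe}(T)=\sum_{n\le T}\sum_i b_i\,\mathbb E\big[((I-B)x_n)_i^2\big].$$

**The best known theorem** for this model is [1, Theorem 5]. It uses four constants:

* $L$, a Lipschitz constant for $\phi$ on the sets $\Theta_i$;
* $C_x$, a bound on $\|(1,p_{n,i})\|$;
* $C_M$, a lower bound on the eigenvalues of the conditional second-moment matrices of $(1,p_{n,i})$;
* $\bar\gamma$, the average of the largest row sum and the largest column sum of $(\gamma_{ij})$.

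If all sellers are oblivious and
$$\rho:=\bar\gamma LC_x/C_M<1,$$
then $P_n\to p^*$ almost surely. The learning regret is $O(\log T)$, $O(\log^2T)$ or $O(T^{2\rho-1})$ according as $\rho$ is below, equal to or above $1/2$. Since $C_M\le\nu_i^2$, the hypothesis forces $\nu_i^2>\bar\gamma LC_x$.

Theorems 6 and 7 of [1] treat all-informed and mixed markets. They require $2\eta<1+\min_i\eta_i$ and $\eta<1/2$ respectively, and reach the regret exponent $\eta$ only under further conditions. Wu and Zeevi also prove local stability of the mean dynamics for every $\nu_i>0$. Their simulations suggest that $\rho<1$ is unnecessary.

**Related work.** Cooper, Homem-de-Mello and Kleywegt [2] and Baek, Farias and Wu [3] obtain non-Nash limits without continuing exploration. Light and Wang [4] study a different, batched algorithm. Cho and Williams [5] study a symmetric duopoly that learns reaction functions. They state convergence to Nash under decreasing gain and explain collusive episodes under constant gain as large deviations. As reported in [1], Lin and Sarıtaç give a stability condition for a duopoly, and Yang et al. prove convergence assuming that price correlations converge.

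## 2. New results

Define the gain of seller $i$ by
$$k_i=L\sqrt{1+\frac{C_x^2}{4\nu_i^2}}\quad\text{(oblivious)},\qquad k_i=\frac1{2b_i}\quad\text{(informed)}.$$
If $i$ is oblivious, $\Theta_i$ is a box and $\nu_i\ge g_iu$, one may instead take $k_i=3u/(4b_i\nu_i)$. Let $r$ be the spectral radius of $A=(k_i\gamma_{ij})$.

**Theorem 1.** Suppose $r<1$.

(a) Almost surely $P_n\to p^*$, and every estimate converges to its target.

(b) If some seller is informed, then $\mathrm{RegLe}(T)=O(T^\eta\log T)$.

(c) If all sellers are oblivious, then $\mathrm{RegLe}(T)\sim c^*\log T$, where
$$c^*=\operatorname{tr}\big[\operatorname{diag}(b)(I-B)\Sigma(I-B)^\top\big]>0,\qquad \Sigma=\int_0^1t^{-B}\,\Omega\,t^{-B^\top}dt,$$
$$\Omega_{ii}=\frac{(\sigma^2+\sum_k\gamma_{ik}^2\nu_k^2)(1+p_i^{*2}/\nu_i^2)}{4b_i^2},\qquad 
\Omega_{ij}=\frac{\sum_k\gamma_{ik}\gamma_{jk}\nu_k^2+\gamma_{ij}\gamma_{ji}p_i^*p_j^*}{4b_ib_j}\quad(i\ne j).$$

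In particular, $r\le3/4$ whenever every oblivious seller uses a box and has $\nu_i\ge g_iu$. In all-informed markets, $r<1/2$ automatically.

Theorem 1 covers every market covered by [1, Theorem 5]. To see this, put $\nu=\min_i\nu_i$. Testing the second-moment matrix on $(-P_{n,i},1)$ and using $P_{n,i}>\nu_i$ gives $C_M\le\nu^2/(1+\nu^2)$. Hence
$$r\le\bar\gamma\max_ik_i\le\bar\gamma LC_x\frac{\sqrt{1+\nu^2}}{\nu}\le\frac{\nu}{\sqrt{1+\nu^2}}\,\rho .$$

The next theorem shows that the linear dependence on $g_i$ cannot be replaced by any higher power. In particular, persistent independent exploration does not guarantee convergence. Let $m_n$ be the running mean of posted prices.

**Theorem 2.** Fix $[l,u]=[\frac12,\frac32]$ and $\Theta_i=[1.9,2.1]\times[-1.04,-0.96]$. Let $g$ be sufficiently small and let
$$0<\nu\le g/\log^4(1/g).$$
Let exploration be i.i.d. with variance $\nu^2$ and support $[-\frac14,\frac14]$. There is an all-oblivious market with $b_i=p_i^*=1$ and $g_i=(1+o(1))g$ in which, with positive probability, all projections are eventually inactive and every seller satisfies
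$$\liminf_n m_{n,i}=1+o(g),\qquad \limsup_n m_{n,i}=p^C+o(g).$$
Here $p^C=1+g/2+o(g)$ is the price maximizing joint revenue. The error terms refer to $g\to0$ and are uniform in $\nu$.

**Theorem 3.** Consider any two oblivious sellers, with any $\nu_1,\nu_2>0$. Almost surely on the event that both projections are eventually inactive, either $P_n\to p^*$, or $\limsup_nP_{n,i}<p_i^*$ for both sellers.

A factor $\log^4(1/g)$ separates Theorems 1 and 2, and the number of sellers in Theorem 2 depends on $g$ and $\nu$. I do not know whether the second alternative in Theorem 3 can occur.

Auxiliary symbols below are local to each section, except those of Section 4.

## 3. Proof of Theorem 1

Write $\langle f\rangle_n=n^{-1}\sum_{k\le n}f_k$. The symbols cov, var and sd denote the corresponding empirical quantities. Put
$$\chi_{k,i}=\sum_j\gamma_{ij}x_{k,j},\qquad \omega_{k,i}=\sum_j\gamma_{ij}z_{k,j}+\varepsilon_{k,i},\qquad R_{n,i}=\langle x_i^2\rangle_n^{1/2}.$$

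### Step 1: noise

Let $\delta_n$ be the sum of the absolute values of:

* $\langle z_i\rangle_n,\ \langle\omega_i\rangle_n,\ \langle z_i\omega_i\rangle_n,\ \langle x_jz_i\rangle_n,\ \langle x_j\omega_i\rangle_n$ for all $i,j$;
* $\langle z_i^2\rangle_n-\nu_i^2$ for oblivious $i$;
* the norms of the informed sellers' projected estimation errors.

Set $e_n=n^{-1/2}$ if nobody is informed, and $e_n=(n^{\eta-1}\log n)^{1/2}$ otherwise. We claim that
$$\|\delta_n\|_{L^q}=O(e_n)\quad\text{for every }q<\infty. \tag{1}$$
By Borel–Cantelli, this also gives $\delta_n\to0$ almost surely.

Up to $O(1/n)$, the first two groups are averages of bounded martingale differences, so Azuma's inequality applies.

For the third group, put $w_k=(1,p_k)$ and $G=\sum_{k\le n}w_kw_k^\top$. For a unit vector $v=(v_0,v')$, the bounded variable $(v\cdot w_k)^2$ has conditional mean
$$(v_0+v'\cdot P_k)^2+\sum_jv_j^2\operatorname{Var}z_{k,j}\ge cn^{-\eta}$$
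after the initial periods. If $0\le X\le C$, then $\mathbb Ee^{-X/C}\le e^{-\mathbb EX/(2C)}$. Applying this conditionally at each step gives
$$\mathbb P(v^\top Gv\le c'n^{1-\eta})\le e^{-c''n^{1-\eta}}.$$
A union bound over an $n^{-2}$-net shows that $\lambda_{\min}(G)\ge c'n^{1-\eta}/2$, except with probability smaller than every power of $1/n$.

Let $M=\sum_{k\le n}w_k\varepsilon_{k,i}$. The self-normalized inequality [6, Theorem 1] states that, with probability at least $1-\pi$,
$$M^\top(I+G)^{-1}M\le2\|\varepsilon\|_\infty^2\log\big(\det(I+G)^{1/2}/\pi\big).$$
Taking $\pi=n^{-q}$ gives $\|G^{-1}M\|=O(e_n)$ outside an event of probability $O(n^{-q})$. Projection does not increase the error, and the projected error is bounded. This proves (1).

### Step 2: a pathwise contraction

We show that
$$|x_{n+1,i}|\le(AR_n)_i+C\delta_n. \tag{2}$$
Since $x_n$ is bounded, we may assume that $\delta_n$ is below a small constant. By Minkowski's inequality it suffices to prove $|x_{n+1,i}|\le k_i\langle\chi_i^2\rangle_n^{1/2}+C\delta_n$.

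For an informed seller this follows from $x_{n+1,i}=\langle\chi_i\rangle_n/(2b_i)+O(\delta_n)$.

For an oblivious seller, $d_{k,i}=(1,p_{k,i})\cdot\theta_i^*+\chi_{k,i}+\omega_{k,i}$. The unprojected estimation error is therefore
$$\Delta=\big(\langle\chi_i+\omega_i\rangle_n-s\,m_{n,i},\ s\big),\qquad 
s=\frac{\operatorname{cov}(p_i,\chi_i+\omega_i)}{\operatorname{var}(p_i)}=\frac{\operatorname{cov}(x_i,\chi_i)+O(\delta_n)}{\operatorname{var}(x_i)+\nu_i^2+O(\delta_n)}. \tag{3}$$
The seller's own price movement appears in the denominator as well as the numerator. Cauchy–Schwarz and $a/(a^2+\nu^2)\le1/(2\nu)$ give
$$|s|\le\frac{\operatorname{sd}(\chi_i)}{2\nu_i}+O(\delta_n). \tag{4}$$
Thus
$$|x_{n+1,i}|\le L\|\Delta\|\le L\Big(|\langle\chi_i\rangle_n|+\frac{C_x}{2\nu_i}\operatorname{sd}(\chi_i)\Big)+O(\delta_n).$$
Another application of Cauchy–Schwarz proves (2).

If $\Theta_i$ is a box, projection multiplies the coordinates of $\Delta$ by some $\lambda_1,\lambda_2\in[0,1]$, so
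$$x_{n+1,i}=\frac{\lambda_1\langle\chi_i+\omega_i\rangle_n+(2\lambda_2p_i^*-\lambda_1m_{n,i})s}{2(b_i-\lambda_2s)}.$$
We have $\operatorname{sd}(\chi_i)\le b_ig_iu/2$. If $\nu_i\ge g_iu$, then (4) gives $|s|\le b_i/4+O(\delta_n)$. Using $\nu_i\le u/2$,
$$|x_{n+1,i}|\le\frac2{3b_i}\Big(|\langle\chi_i\rangle_n|+\frac u{\nu_i}\operatorname{sd}(\chi_i)\Big)+O(\delta_n)\le\frac{\sqrt5\,u}{3b_i\nu_i}\langle\chi_i^2\rangle_n^{1/2}+O(\delta_n).$$
Since $\sqrt5/3<3/4$, (2) also holds with the alternative gain.

The vector $\ell_i=\limsup_n|x_{n,i}|$ is finite, and (2) gives $\ell\le A\ell$ almost surely. Since $r<1$, we get $\ell=0$. Together with (1) and (3), this proves (a).

### Step 3: the rate

Choose $w>0$ and $r'<1$ with $Aw\le r'w$. For $q\ge2$, put $f_n=\max_i\|x_{n,i}\|_{L^q}/w_i$. By (2),
$$f_{n+1}\le r'\langle f^2\rangle_n^{1/2}+Ce_n.$$
Choose $a>0$, independently of $q$, so that $r'<\sqrt{1-2a}$ and $e_n=O(n^{-a})$. Since $\langle k^{-2a}\rangle_n\le n^{-2a}/(1-2a)$, induction gives $f_n=O(n^{-a})$.

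Projection is inactive near $\theta_i^*$, and prices are bounded. Taylor expansion in (3) therefore gives
$$x_{n+1}=B\langle x\rangle_n+O(|R_n|^2+\delta_n).$$
Put $h=\|B\|_\infty<1/2$. Suppose $\|x_n\|_{L^q}=O(n^{-a})$ for all $q$, with $a<1/2$. Then $f_n'=\max_i\|x_{n,i}\|_{L^q}$ satisfies
$$f'_{n+1}\le h\langle f'\rangle_n+Ct_n,\qquad t_n=\max(n^{-2a},e_n).$$
Since $\langle t\rangle_n\le(2+o(1))t_n$ and $2h<1$, induction gives $f_n'=O(t_n)$. After finitely many doublings of $a$,
$$\|x_n\|_{L^q}=O(e_n)\quad\text{for all }q. \tag{5}$$
This proves (b).

### Step 4: the constant

Suppose all sellers are oblivious. Put $\zeta_{k,i}=\omega_{k,i}(1+p_i^*z_{k,i}/\nu_i^2)/(2b_i)$. The vectors $\zeta_k$ are independent and centered. Expanding the products shows that their covariance is $\Omega$ after the initial periods.

Keeping the linear noise terms in (3) gives
$$x_{n+1}=B\langle x\rangle_n+\langle\zeta\rangle_n+O\Big(|R_n|^2+\delta_n^2+\sum_{i,j}\big(|\langle x_jz_i\rangle_n|+|\langle x_j\omega_i\rangle_n|\big)\Big).$$
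By (1), (5) and orthogonality of martingale differences, the remainder has $L^2$ norm $O(\log n/n)$.

Let $x'$ solve the recursion without remainder, with $x_1'=0$. The same induction as in Step 3 gives $\|x_n-x_n'\|_{L^2}=O(n^{-a})$ for any $a\in(\frac12,1-h)$. Explicitly,
$$x'_{n+1}=\frac1n\sum_{k\le n}\prod_{j=k}^{n-1}\Big(I+\frac Bj\Big)\zeta_k.$$
The product has norm $O((n/k)^h)$ and tends to $t^{-B}$ when $k/n\to t>0$. Dominated convergence gives $n\,\mathbb E[x_nx_n^\top]\to\Sigma$. Summing over $n$ proves (c). The constant is positive because $\Omega\neq0$ and $I-B$ is invertible. ∎

## 4. The mean dynamics

From now on all sellers are oblivious. Let $C_n$ be the empirical covariance matrix of posted prices. Define functions of $(m,C)$ by
$$D_i=\frac{\alpha_i+\sum_j\gamma_{ij}m_j}{b_i}-m_i,\qquad s_i=\frac{\sum_j\gamma_{ij}C_{ij}}{b_iC_{ii}},\qquad y_i=\frac{D_i}{2(1-s_i)}-\frac{m_i}2 .$$
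Apart from demand noise, seller $i$'s fitted line passes through $(m_i,b_iD_i)$ with slope $-b_i(1-s_i)$.

Work on a compact set where $C_{ii}>0$ and $s_i<1$, and suppose the projections are inactive. Then $P_{n+1}=m_n+y(m_n,C_n)+O(\delta_n')$, where
$$\delta_n'=\sum_i\big(|\langle\varepsilon_i\rangle_n|+|\langle p_i\varepsilon_i\rangle_n|\big).$$
The updating formulas for means and covariances show that $X_n=(m_n,C_n)$ satisfies
$$X_{n+1}-X_n=\frac{F(X_n)+\xi_{n+1}+O(\delta_n'+1/n)}{n+1}. \tag{6}$$
The $\xi_n$ are bounded martingale differences, and $F$ is the vector field
$$\dot m=y,\qquad \dot C=yy^\top+\operatorname{diag}(\nu_i^2)-C. \tag{7}$$
This is the ODE of [1, Appendix A.1]. The form (6) is preserved by smooth changes of coordinates. We interpolate linearly, placing step $n$ at time $\sum_{k\le n}1/k$.

## 5. Proof of Theorem 2

We arrange duopolies in a ring. When pushed, a pair rises quickly to the collusive price and then returns slowly to Nash, as in the episodes described in [5]. Its rise pushes the next pair. If the ring is long, each pair recovers before the wave returns. This borrows the classical idea of re-entry in excitable media.

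Put
$$J=\log^{8/7}(1/g),\quad \Lambda=g^2/\nu^2\ge J^7,\quad \mu=g/\Lambda,\quad \kappa=J^{-1/4},\quad \tau=\kappa/J,\quad R=3\log J .$$
Take $M$ pairs indexed by $\mathbb Z_M$, with $M$ chosen later. Each seller has $b_i=1$, coefficient $g$ on its partner's price, and coefficient $J\mu/2$ on each price in the preceding pair. Choose intercepts so that $p^*=\mathbf 1$. The other coefficients are zero for now.

For each seller, rescale by $E=(m_i-1)/g$, $Y=y_i/g$, $S=s_i/g$ and $V=C_{ii}/\nu^2$. Let $Q$ and $U$ be the averages of $E$ and $Y$ over the preceding pair. For seller $a$ with partner $a'$, (7) becomes
$$\begin{aligned}
&\dot E_a=Y_a,\qquad \dot V_a=\Lambda Y_a^2+1-V_a,\\
&V_a\dot S_a=\Lambda Y_aY_{a'}+JUY_a-S_a(\Lambda Y_a^2+1),\\
&2(1-gS_a)Y_a=S_a(1+gE_a)-2E_a+gE_{a'}+J\mu Q .
\end{aligned} \tag{8}$$

### 5.1 One symmetric pair

An *input* is a pair $(Q,U)$ with $U$ piecewise continuous, $\dot Q=U$ and $|Q|,|U|\le1$. It is a *pulse at $T$* if
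$$U\ge\tfrac1{10}\ \text{ on }[T+J^{-2},T+\tfrac1{10}],\qquad |U|\le\tau\ \text{ on }[T+R,\infty).$$

Suppose both sellers in a pair have the same state. Put $W=(V-1)/\Lambda$ and $Z=VS-V+1$. Then
$$V\dot S=\Lambda(1-S)Y^2+JUY-S, \tag{9}$$
$$\dot W=Y^2-W,\qquad \dot Z=JUY-Z,\qquad 1-S=(1-Z)/V. \tag{10}$$
While $E$ and $S$ are bounded, differentiating the last line of (8) gives
$$\dot Y=-a_1Y+a_2\dot S+a_3\mu JU,\qquad a_1=1+O(g),\quad a_2,a_3=\tfrac12+O(g). \tag{11}$$
Call a symmetric state *resting* if $W\ge0$ and $|Y|,|S|,\sqrt W\le4\kappa\mu$.

**Lemma 4.** Suppose the pair is resting at time $0$ and the input is a pulse at $0$. For small $g$:

(a) At all times, $-o(1)\le S\le1+o(1)$, $-o(1)\le E\le\frac12+o(1)$, $|Y|\le\frac12+o(1)$ and $1\le V\le\Lambda/3$.

(b) There is $t_1\in[J^{-2},\frac1{10}]$ such that $|Y|\le\tau/4$ on $[0,t_1]\cup[R,\infty)$ and $Y\ge\frac18$ on $[t_1+J^{-2},t_1+\frac19]$.

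(c) $E(R)=\frac12+o(1)$.

(d) After a time $L_0\ge R$ depending only on $(g,\nu)$, we have $|Y|,|S|,\sqrt W\le3\kappa\mu$.

The same conclusions hold with $t_1=0$ if instead $|U|\le\tau$ throughout and initially $(S,V,Y)=(0,1,\tau/4)$.

*Proof.* The constants $c,C$ below are absolute.

**Bounds.** We have $|JUY|\le\frac{J}{2\sqrt\Lambda}(\Lambda Y^2+1)$. By (9), $S$ stays in $[-J/\sqrt\Lambda,\,1+J/\sqrt\Lambda]$. Also $\dot E=Y=S/2-E+o(1)$ and $E(0)=o(1)$. This proves (a).

**The rise.** While $|Y|,|S|\le\mu$, equations (9) and (11) give $|\dot Y|+|\dot S|=O(J\mu)$. Hence $Y,S=o(\mu)$ on $[0,J^{-2}]$.

Put $X=Y+\mu/2$. Starting at time $J^{-2}$, consider the maximal interval on which
$$t\le\tfrac1{10},\qquad Y\le\tfrac15,\qquad X\ge\mu/3,\qquad S\le3X .$$
There $UY\ge-\mu$, so $Z\ge-o(1)$. Also $S\le\frac35+o(1)$, so (10) gives $V\le3$. Since $U\ge\frac1{10}$ and $a_3\ge a_2/(2V)$,
$$\dot X\ge-a_1X+\frac{a_2}V\big[\Lambda(1-S)Y^2+JUX-S\big]\ge c(JX+\Lambda Y^2).$$
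By (11), $\dot S\le(\dot X+a_1X)/a_2<3\dot X$. So neither of the last two constraints ends the interval.

The variable $X$ reaches $1/\Lambda$ in time $O(\log(1/g)/J)=o(1)$. From then on $Y\ge X/2$, and $Y$ reaches $\frac15$ within a further time
$$C\int_{1/\Lambda}^\infty\frac{dX}{JX+\Lambda X^2}=o(1).$$
Let $t_1$ and $t_2$ be the times at which $Y$ reaches $\tau/4$ and $\frac15$. Then $t_2=o(1)$ and $t_2-t_1\le C/(\Lambda\tau)<J^{-2}$.

For the alternative initial condition, use the same argument with $X=Y$. In that case $|Z|\le\kappa$, and $\Lambda\tau\to\infty$ gives $\dot Y\ge c\Lambda Y^2$ directly.

At time $t_2$ we have $E=o(1)$ and $S=\frac25+o(1)$. By (9), $\dot S>0$ whenever $Y\ge\frac18$ and $S\le\frac12$. Thus $S\ge0.39$ as long as $Y\ge\frac18$. On $[t_2,t_2+\frac19]$ we have $E\le\frac1{18}+o(1)$. Since $0.195-\frac1{18}>\frac18$, we get $Y>\frac18$ throughout that interval.

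**The approach to the collusive price.** The rise and (10) give $W\ge ce^{-R}=cJ^{-3}$ on $[1,R]$. Since $|Z|\le J$, on this interval
$$|1-S|\le CJ^4/\Lambda\le CJ^{-3}.$$
By (8), $\dot E=Y=\frac1{2-2g}-E+O(J^{-3})$ there. This proves (c) and shows that $|Y|\le Ce^{-t}$ on $[0,R]$.

Integrating (10), at time $R$ we have $Y^2=O(J^{-6})$, $W\asymp J^{-3}$ and $Z^2=O(R^2J^{-4})$. Put $w_0=(2\kappa\mu)^2$. Then at time $R$,
$$Z^2\le\kappa^2W,\qquad Y^2\le\max(W,w_0). \tag{12}$$

**The recovery.** For $t\ge R$ we have $|JU|\le\kappa$. The first inequality in (12) persists because
$$\tfrac d{dt}(Z^2-\kappa^2W)\le-(Z^2-\kappa^2W).$$
Suppose equality holds in the second. Then $|Z|\le\kappa|Y|$, $|\dot Z|\le2\kappa|Y|$ and $0\le\dot V\le\Lambda w_0\le2\kappa g|Y|$. Therefore
$$\dot S=\dot Z/V+(1-Z)\dot V/V^2=o(|Y|).$$
Also $|a_3\mu JU|\le(\frac14+o(1))|Y|$. By (11), $Y\dot Y<0\le\dot W$, so the second inequality persists too.

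It follows that $\max(W,w_0)$ is nonincreasing. Thus $|Y|\le CJ^{-3/2}\le\tau/4$, which completes (b).

Divide $[R,\infty)$ into blocks of length $w_0^{-1/2}$. Suppose $W\ge2w_0$ throughout a block. Then $W-Y^2>w_0$ somewhere in it. Otherwise $|Y|\ge\sqrt{w_0}$ throughout, and $E$ would move by at least $1$, contradicting (a).

On such a block, $-\dot W=W-Y^2$ is nonnegative and Lipschitz, with a constant depending only on $(g,\nu)$. Each such block therefore lowers $W$ by a fixed amount. So $W\le2w_0$ after a time $L_0(g,\nu)$. Then $|Y|,\sqrt W<3\kappa\mu$ and $|S|\le\Lambda W+|Z|=O(\kappa^2\mu)$. This proves (d). ∎

### 5.2 Stability and the ring

Let $\mathcal D\subset\mathbb R^6$ be the set of pair states with $|E_a|\le1$, $|S_a|\le2$ and $\frac12\le V_a\le\Lambda$. On $\mathcal D$, the system (8) is Lipschitz in the state and in $Q$, uniformly over inputs.

**Lemma 5.** There are $\delta_1>0$ and $L_1\ge L_0$, depending only on $(g,\nu)$, with the following property. Take a solution from Lemma 4. Take another solution of (8), possibly asymmetric, with the same input and initial distance at most $\delta_1$. Then their states and $Y$-values stay within $\tau/16$ of each other. After time $L_1$, their states are within $\delta_1/2$.

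*Proof.* On $[0,L_0]$, use Gronwall's inequality. Afterwards the first solution is resting and $|JU|\le\kappa$. Within distance $\mu$ of a resting state, $\Lambda Y_a=O(g)$. There the Jacobian in the coordinates $(E_a,S_a,V_a)$ is within $o(1)$ of two diagonal copies of
$$\begin{pmatrix}-1&1/2&0\\0&-1&0\\0&0&-1\end{pmatrix}.$$
The symmetric part of this matrix is at most $-\frac34I$. For small $\delta_1$, the Euclidean distance between the solutions therefore decays at rate at least $\frac12$ after $L_0$. ∎

Fix $M\ge3$ with $(M-1)J^{-2}\ge L_1$. Let $X^0$ be the ring state with $S=0$ and $V=1$ everywhere, $Y=\tau/4$ in pair $0$, and $Y=0$ elsewhere. The last line of (8) determines the corresponding values $E=O(\tau)$.

Write $F$ for the ring vector field in these coordinates. A continuous path is a *$\delta$-solution* if, until it leaves $\mathcal D^M$,
$$\Big|X(t')-X(t)-\int_t^{t'}F(X)\Big|\le\delta\qquad(t\le t'\le t+1).$$

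**Lemma 6.** For sufficiently small $\delta$, every $\delta$-solution starting within $\delta$ of $X^0$ stays in $\mathcal D^M$. Along it, every seller has $\liminf E=o(1)$ and $\limsup E=\frac12+o(1)$.

*Proof.* The *output* of a pair is the average of its two $Y$-values. Put $T_{-1}=0$. Let $T_j$ be the first time after $T_{j-1}$ at which the output of pair $j$ (mod $M$) has absolute value $\tau/2$. We claim:

1. All pairs stay in $\mathcal D$, with $|E|,|Y|\le0.6$.
2. $T_j\le T_{j-1}+1$, and $T_j\ge T_{j-1}+J^{-2}$ for $j\ge1$.
3. On $[T_j,T_{j+M}]$, the output of pair $j$ satisfies the inequalities defining a pulse at $T_j$. For $j<M$, its absolute value is at most $\tau$ on $[0,T_j]$.
4. At time $T_j$, pair $j+1$ is within $\delta_1$ of a resting state.

Suppose these statements hold before time $t$. Consider pair $j+1$ during its *lap* $[T_j,T_{j+M}]$, truncated at $t$. This interval has length at most $M$. Replace $Q$ by $Q(T_j)+\int U$, a change of order $M\delta$. Extend the resulting input beyond the interval to a pulse at $T_j$.

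For small $\delta$, Gronwall's inequality and Lemma 5 keep the pair's state and $Y$-values within $\tau/8$ of a solution from Lemma 4. In particular, $T_{j+1}-T_j\in(t_1,t_1+J^{-2})$. Lemma 4(a,b) now gives statements 1–3 for this pair up to and including time $t$. The bounds on its state and output hold with a uniform positive margin.

A completed lap has length at least $L_1$. Lemmas 4(d) and 5 therefore give statement 4 at $T_{j+M}$. The margin between $3\kappa\mu$ and $4\kappa\mu$ absorbs the change in $Q$.

The initial laps are treated in the same way. Pair $0$ on $[0,T_{M-1}]$ is covered by the last sentence of Lemma 4. Each other pair initially has input bounded by $\tau$, and its reference solution starts at $Y=S=W=0$. By the invariance of (12), that solution satisfies the bounds in Lemma 4(d) until the first pulse arrives.

By continuity and the positive margins, there is no first time at which a statement fails. Hence there are infinitely many laps. The conclusion follows from Lemma 4(a,c,d). ∎

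### 5.3 The stochastic market

Add a constant $\gamma'>0$ to every off-diagonal coefficient, and adjust the intercepts to keep $p^*=\mathbf 1$. We keep the coordinates defined by the original coefficients. For small $\gamma'$, the drift on $\mathcal D^M$ changes by less than $\delta/2$.

All row and column sums now equal some $g'=(1+o(1))g$. Joint revenue is strictly concave and is maximized at $p^C=(2-g')/(2-2g')$.

Let $m^0$ be the mean price vector of $X^0$. Consider the deterministic price sequence $m^0+\nu v$, where $v$ cycles through $\{\pm1\}^{2M}$. Its empirical mean and covariance tend to $m^0$ and $\nu^2I$.

These prices and all greedy prices lie in $[0.9,1.1]$, and exploration has support $[-\frac14,\frac14]$. So, conditionally on any demand shocks, there is positive probability that posted prices follow this sequence within $1/n_0$ from the end of initialization until period $n_0$. By the law of large numbers, with probability tending to one the shocks have small empirical mean and small empirical covariance with the deterministic sequence. Hence, for large $n_0$, there is positive probability that the state at $n_0$ is arbitrarily close to $X^0$ and that $\delta'_{n_0}$ is arbitrarily small.

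Condition on such a history, and stop the process if it leaves $\mathcal D^M$. Azuma's inequality and a union bound keep $\delta_n'$ small for all $n\ge n_0$. Doob's inequality keeps all partial sums of $\sum_{n>n_0}\xi_n/n$ small. Both statements hold with probability tending to one as $n_0\to\infty$.

On $\mathcal D^M$, with $\delta_n'$ small, each unprojected estimate is $(2,-1)+O(g)$. The projections are therefore inactive. By (6), the interpolated process is a $\delta$-solution. Lemma 6 and $m_i=1+gE$ prove the theorem. ∎

## 6. Proof of Theorem 3

On the stated event, $(m_n,C_n)$ eventually stays in a compact set where (6) holds. We use two known facts.

* The limit set $\mathcal L$ of such a stochastic approximation is almost surely compact and invariant under (7). If it contains an asymptotically stable equilibrium, it equals that point [7, §§4–5].
* The equilibrium $(p^*,\operatorname{diag}(\nu_i^2))$ is asymptotically stable [1, Theorem 8].

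Assume that $\mathcal L$ does not contain this equilibrium. It suffices to show that both greedy prices are below Nash everywhere on $\mathcal L$. All solutions below lie in $\mathcal L$, so they are bounded and defined for all real times.

Rescale the two price units so that $\gamma_{12}/b_1=\gamma_{21}/b_2=g$, where $g=\sqrt{g_1g_2}<1$. This preserves the form of (7). With $j$ denoting the rival of $i$, put
$$h=g/2,\quad c=C_{12},\quad e=m-p^*,\quad q_i=\frac1{1-s_i},\quad f_i=he_j-e_i,\quad w_i=\frac{(q_i-1)D_i}2.$$
Then $y_i=f_i+w_i$, $\dot c=y_1y_2-c$, and
$$C_{ii}\dot s_i=gy_1y_2-s_i(y_i^2+\nu_i^2),\qquad 2\dot y_i=\dot q_iD_i+q_i\dot D_i-y_i,\qquad \dot D_i=gy_j-y_i. \tag{13}$$
The last equation can be written $2\dot D_i=\alpha_i/b_i-(1+q_i)D_i+gq_jD_j$. So the sum of the negative parts of $D_1,D_2$ decays exponentially, and it must vanish on $\mathcal L$. Since $\alpha_i>0$, in fact $D_i>0$. Thus both $w_i$ have the sign of $c$.

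Define
$$H=c+e_1e_2-\tfrac h2(e_1^2+e_2^2),\qquad G=\tfrac h2(e_1^2+e_2^2-2he_1e_2).$$
Direct calculation gives
$$H=c+f_1f_2+G,\qquad \dot H+H=w_1w_2+G\ge G. \tag{14}$$
The form $G$ is positive definite. Integrating from $-\infty$ gives $H>0$, since $e\equiv0$ in the past would force the equilibrium. In particular, $c\le0$ implies $e_1e_2>0$.

**Claim A. No solution has $c\ge0$ for all large times.**

Put $\kappa_i=m_i/D_i$, and define $\theta(m)>0$ by
$$\frac{\theta(1+g\theta)}{\theta+g}=\frac{\kappa_2}{\kappa_1}.$$
The left side increases from $0$ to $\infty$. Let $\psi=\theta y_1+y_2$. We show that $\dot\psi<0$ wherever $\psi=0$ and $c\ge0$.

At such a point, $\dot D_1=-(1+g\theta)y_1$ and $\dot D_2=(\theta+g)y_1$. Hence
$$y_i\dot D_i\le0,\qquad y_1\dot\theta\le0,\qquad \theta\kappa_1\dot D_1+\kappa_2\dot D_2=0.$$
By (13), both $\dot q_i$ are negative unless $y=0$ and $c=0$. That case is excluded by $H>0$. Substituting $q_i=\kappa_i+2y_i/D_i$ gives
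$$2\dot\psi=2y_1\dot\theta+\theta\Big(\dot q_1D_1+\frac{2y_1\dot D_1}{D_1}\Big)+\Big(\dot q_2D_2+\frac{2y_2\dot D_2}{D_2}\Big)<0.$$
Thus, if $c\ge0$ eventually, $\psi$ eventually has one sign.

Extend $\theta$ from a neighborhood of the means occurring in $\mathcal L$ to a smooth, compactly supported function on $\mathbb R^2$. Let $\Phi(m)$ be the height at $m_1=0$ of the solution of $dm_2/dm_1=-\theta$ through $m$. Then $\dot\Phi=\psi\,\partial_2\Phi$, with $\partial_2\Phi>0$. So $\Phi$ is eventually monotone, and $\psi\equiv0$ on the solution's $\omega$-limit set. This contradicts $\dot\psi<0$ there.

**Claim B. No point has $c\le0$ and $e_1,e_2>0$.**

While $c\le0$, both $e_i$ remain positive and $\dot e\le f$. If this lasted forever, then $e\to0$, giving a limit point with $H\le0$, which is impossible.

Otherwise, at the end of this interval we have $c=0$ and $f_1f_2=\dot c\ge0$. Since $f_1+f_2<0$, we get $y=f\le0$.

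The set $\{y\le0,\ c\ge0\}$ is forward invariant (compare the similar invariance in [3]). Indeed, on this set (13) gives $\dot y_i\le0$ when $y_i=0$, and $\dot c\ge0$ when $c=0$. This contradicts Claim A.

**Claim C. We have $c\le0$ on $\mathcal L$.**

Suppose $c>0$ on a maximal interval $(t_-,t_+)$. Claim A gives $t_+<\infty$, and Claim B gives $e(t_+)<0$. Put
$$K=\tfrac h2(1-h^2)\max_i\,(e_i^-)^2,\qquad e_i^-=\max(-e_i,0).$$
Then $K\le G$. On the interval, $\dot e\ge f$, so $\dot K\le-K$ almost everywhere. Since $K$ is bounded and $K(t_+)>0$, the time $t_-$ is finite.

At $t_-$ we have $f_1f_2=\dot c\ge0$, so $H\ge G\ge K$. By (14),
$$\tfrac d{dt}(H-K)\ge-(H-K)+K.$$
Hence $H>K$ at $t_+$.

But $f_1f_2\le0$ at $t_+$. After relabeling, $|e_2|\le h|e_1|$ there, and so
$$H=|e_1||e_2|-\tfrac h2(e_1^2+e_2^2)\le\tfrac h2(1-h^2)e_1^2=K.$$
This is a contradiction.

Claims B and C give $e<0$ and $w\le0$ on $\mathcal L$. The greedy price minus the Nash price is $e_i+y_i=he_j+w_i<0$. Compactness of $\mathcal L$ completes the proof. ∎
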